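# A short proof of the instability of golden-mean semi-Siegel Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yampolsky and Yang proved that the golden-mean semi-Siegel Hénon family bifurcates at every sufficiently dissipative parameter. Their proof uses the convergence of renormalization, followed by a first-order asymptotic theory of the renormalizations ("universality") and of the invariant manifolds of their saddles. We give a short proof which needs only the convergence, with no rate.

## 1. The theorem

Let $\mu=e^{2\pi i(\sqrt5-1)/2}$ and
$$F_a(x,y)=(x^2+c(a)-ay,\;x),\qquad c(a)=(1+a)\frac{\mu+a/\mu}{2}-\Big(\frac{\mu+a/\mu}{2}\Big)^2 .$$
The map $F_a$ has Jacobian $a$ and a fixed point with multipliers $\mu$ and $a/\mu$. Following Dujardin and Lyubich [DL], a parameter is *weakly $J^*$-stable* if, over some neighbourhood of it, the closure $J^*$ of the saddle points moves under an equivariant branched holomorphic motion. Such parameters form an open set.

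**Theorem.** *There is $\bar\epsilon>0$ such that no parameter $a$ with $0<|a|<\bar\epsilon$ is weakly $J^*$-stable in the family $(F_a)$.*

**Previous work.** This is the Main Theorem of Yampolsky and Yang [YY], whose proof is the only one I know. It starts from the convergence of renormalization, due to Gaidashev and Yampolsky [GY], Gaidashev, Radu and Yampolsky [GRY], and Yang [Y1]. It then uses the universality theorems of [Y1, Y2], which give first-order expansions in the Jacobian of the renormalized maps and of the coordinate changes. Using complex bounds for holomorphic pairs, it constructs a saddle at every level. Finally it computes the positions of their stable manifolds, and of the vertical tangencies of their unstable manifolds, relative to a limit point called the fold.

The bifurcations come from a resonance between a power of the Jacobian and a power of the scaling factor. This mechanism goes back to de Carvalho, Lyubich and Martens [CLM, LM], and we use it too.

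**What is new.** The proof below uses no universality theorem, no rate of convergence, no saddles of high period, and no lemma of [YY]. It never locates the fold or a vertical tangency. Two observations replace that work.

1. The coordinate changes preserve horizontal lines. If two curves are compared along these lines, their difference splits *exactly* into two terms (formula (7)). Koebe's theorem estimates one term, and Koenigs' linearization estimates the other.
2. A tangency with the stable manifold of a saddle is not needed. Any curve of bounded orbits with unbounded transverse derivative will do. A single saddle fixed point then suffices.

Like [YY], we rely on the general stability theory of [DL] and on the convergence of renormalization, which rests on the computer-assisted work [GY]. Both are stated in §2.

We write $\mathbb D_r=\{|z|<r\}$ and denote composition by juxtaposition. The maps and curves we construct depend holomorphically on $a$, which is usually omitted from the notation.

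## 2. Background

### 2.1 One unstable manifold

For $a\neq0$, let $K_a^+$ be the set of points with bounded forward orbit. Outside $K^+_a$, both coordinates of an orbit tend to infinity. On a compact subset of $K_a^+$, the forward iterates are uniformly bounded [BS].

We have $F_0(x,y)=(f(x),x)$, where $f(x)=x^2+c(0)$. The second fixed point of $f$ has multiplier $2-\mu$, so it is repelling. For small $a$ it continues to a saddle of $F_a$, with unstable multiplier $\kappa_a$. Let $\gamma_a:\mathbb C\to\mathbb C^2$ be the usual parametrization of its unstable manifold, so that
$$F_a(\gamma_a(\tau))=\gamma_a(\kappa_a\tau).$$
It is holomorphic in $(a,\tau)$, including at $a=0$. There $\gamma_0=(f\circ\Pi,\Pi)$, where $\Pi$ is the Poincaré function of $f$: $\Pi(\kappa_0\tau)=f(\Pi(\tau))$ and $\Pi'(0)\ne0$.

Call a family of parametrized curves *unstable* if it has the form $t\mapsto\gamma_a(\tau(a,t))$ with $\tau$ holomorphic. This property is preserved by $F_a$ and by holomorphic reparametrization. Put
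$$J^u_a=\partial\{\tau\in\mathbb C:\gamma_a(\tau)\in K_a^+\}.$$
Being the boundary of a closed set, $J_a^u$ is closed and nowhere dense.

**Theorem A** ([DL, §5]). *If $a_1\neq0$ is weakly $J^*$-stable, then over a neighbourhood of $a_1$ there is a holomorphic motion $h_a:\mathbb C\to\mathbb C$ with $h_{a_1}=\mathrm{id}$ and $h_a(J^u_{a_1})=J^u_a$.*

(The set $J^u_a$ is the closure of the homoclinic points. These move holomorphically, and the Bers–Royden theorem extends their motion to $\mathbb C$.) As for any holomorphic motion of $\mathbb C$, the map $(a,\tau)\mapsto(a,h_a(\tau))$ is a homeomorphism.

### 2.2 Convergence of renormalization

Let $q_0=q_1=1$ and $q_{n+1}=q_n+q_{n-1}$. We use Yang's version [Y1] of the convergence theorem of [GY, GRY]. It is summarized in [Y2, §2]; see Lemma 2.1, Theorem 2.2 and Lemma 2.5 there.

**Theorem B.** *There are $\epsilon\in(0,1)$, a number $\lambda$ with $0<|\lambda|<1$, bounded topological discs $Z,W,V$ containing $0$, and holomorphic maps $\eta:Z\to\mathbb C$, $\xi:W\to\mathbb C$ and $\phi:X\to Z$, where $X=Z\cup W$, with the following properties.*

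**(a)** *The only critical point of $\eta$, and of $\xi$, is $0$, and it is simple. Moreover $\xi(0)=1$, $\eta(1)=\lambda$ and $\eta(\phi(x))=\lambda x$.*

**(b)** *For $|a|<\epsilon$ and large $n$ there are injective charts $\Psi_n$ on $X\times V$, whose second coordinate is an affine function $L_n(y)$. The maps*
$$A_n=\Psi_n^{-1}F_a^{q_{2n+1}}\Psi_n\ \text{ on }Z\times V,\qquad B_n=\Psi_n^{-1}F_a^{q_{2n}}\Psi_n\ \text{ on }W\times V$$
*have the form $A_n=(\alpha_n(x,y),*)$ and $B_n=(b_n(x,y),x)$. Successive charts satisfy $\Psi_{n+1}=\Psi_n\Phi_{n+1}$. Here $\Phi_{n+1}$ is an affine rescaling $\Lambda_{n+1}$ of the two coordinates, followed by an inverse branch of $(x,y)\mapsto(\alpha_n(x,y),y)$, and*
$$A_{n+1}=\Phi_{n+1}^{-1}B_nA_n^2\Phi_{n+1},\qquad B_{n+1}=\Phi_{n+1}^{-1}B_nA_n\Phi_{n+1}.\tag{1}$$
*For $a=0$ this is the usual renormalization of $f$ at its critical point, and $L_n(0)=0$.*

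**(c)** *Uniformly in $a$, we have $\Lambda_n\to\lambda\cdot\mathrm{id}$ and*
$$\Phi_n\to(\phi(x),\lambda y),\qquad A_n\to(\eta(x),\eta(\lambda x)/\lambda),\qquad B_n\to(\xi(x),x).$$
*The limit maps also satisfy (1).*

Holomorphy and uniformity in $a$ reflect the fact that the renormalization operator is analytic and carries the family into the local stable manifold of its fixed point. (In [Y2] the translation part of $\Lambda_n$ is displayed in the first coordinate only. Keeping the form $(b_n,x)$ requires it in both. Our argument does not depend on this.) We shrink $\epsilon$ so that §2.1 applies.

### 2.3 Three elementary consequences

**The disc $V$ may be replaced by $\mathbb C$.** The rescaling $\Lambda_{n+1}$ is applied first. So the formula for $\Phi_{n+1}$ makes sense, and converges, on compact subsets of $X\times\lambda^{-1}V$. The limit of $A_n$ does not depend on $y$, so (1) then extends $A_{n+1}$ and $B_{n+1}$ in the same way. Now repeat. The charts remain injective, and the identities persist by analytic continuation. From now on, convergence is uniform in $a$ and on compact sets with $y\in\mathbb C$, each compact set being in the domain for large $n$.

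**Two attracting fixed points.** In the limit, the first coordinates of (1) give
$$\phi(\eta(x))=\xi(\eta(\lambda x))\ \text{ near }1,\qquad \phi(\xi(x))=\xi(\lambda x)\ \text{ near }0.\tag{2}$$
Expanding the second identity at $0$ gives $\phi(1)=1$ and $\phi'(1)=\lambda^2$. By (a), $\phi$ is injective and $\eta'(1)=\lambda^{-1}$. By the Schwarz lemma, $\phi^k\to1$ on $X$. So $(1,0)$ attracts all of $X\times\mathbb C$ under $\lim\Phi_n$.

Fix a small $\delta\in(0,\frac12)$ with $\overline{\mathbb D}_{2\delta}\subset W$ and $\xi(\overline{\mathbb D}_{2\delta})\subset Z$. Put $\Theta_{n+1}=A_n\Phi_{n+1}$. These maps converge to a map of the form $(\lambda x,\vartheta(x))$. Its fixed point $(0,y_*)$, where $y_*=\vartheta(0)$, attracts all of $\mathbb D_{2\delta}\times\mathbb C$.

**Long compositions contract.** Write $\Phi_n^m=\Phi_{n+1}\cdots\Phi_m$ and $\Theta_n^m=\Theta_{n+1}\cdots\Theta_m$. In a suitable norm, any small ball about the relevant fixed point is mapped into itself by all late factors, with a Lipschitz constant $\theta<1$. A compact set $C$ in the basin enters such a ball after boundedly many steps. Hence, for $m\ge n$ and $n$ large,
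$$\operatorname{diam}\Phi_n^m(C)=O(\theta^{m-n}),\qquad \operatorname{diam}\Theta_n^m(C)=O(\theta^{m-n}).\tag{3}$$
These images stay in a fixed compact part of the basin. They tend to $(1,0)$ and $(0,y_*)$ respectively as $n$ and $m-n$ tend to infinity. In particular, the chain rule gives
$$\log|\operatorname{Jac}\Psi_n|=O(n)\quad\text{on compact subsets of }X\times\mathbb C.\tag{4}$$
Finally, iterating the second relation in (1) gives
$$\Phi_n^mB_m=B_n\Theta_n^m\quad\text{on compact subsets of }\mathbb D_{2\delta}\times\mathbb C.\tag{5}$$

## 3. A criterion for bifurcation

Say that a holomorphic function $E(a,\tau)$ has a *generic double zero* at a point if $E=E_\tau=0$, $E_a\ne0$ and $E_{\tau\tau}\ne0$ there.

**Lemma 1.** *Suppose that $E$ has a generic double zero at $(a_1,\tau_1)$, with $a_1\ne0$, and that every simple zero of $E(a,\cdot)$ lies in $J_a^u$. Then $a_1$ is not weakly $J^*$-stable.*

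*Proof.* Otherwise, take the motion $h_a$ of Theorem A. The set $\{(a,\tau):\tau\in J^u_a\}$ is then closed. Near $(a_1,\tau_1)$, simple zeros are dense in $\{E=0\}$, so this set contains all the zeros of $E$ there.

Choose $\tau_j\to\tau_1$ with $\tau_j\notin J^u_{a_1}$. The functions $a\mapsto E(a,h_a(\tau_j))$ have no zeros in a fixed small disc about $a_1$. Their limit $E(a,h_a(\tau_1))$ vanishes at $a_1$, with derivative $E_a\neq0$. This contradicts Hurwitz's theorem. ∎

## 4. Vertical curves and parabolas

**Lemma 2.** *There are $R>1$ and, for large $n$, holomorphic functions $s_n\to\lambda$ on $\mathbb D_R$ whose graphs $S_n=\{(s_n(y),y)\}$ have the following properties for $a\neq0$.*

1. *$\Psi_n(S_n)\subset K_a^+$.*
2. *No holomorphic disc crossing $\Psi_n(S_n)$ transversally is contained in $K_a^+$.*

*Proof.* Near the line $x=\lambda$, consider $T_n=(T_n^1,T_n^2)=\Phi_{n+1}^{-1}B_nA_n$. It satisfies $\Psi_{n+1}T_n=F_a^{q_{2n+2}}\Psi_n$. By (2),
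$$T_n\to(\chi(x),\eta(x)/\lambda),\qquad\text{where }\ \chi(x)=\eta(x/\lambda),\quad\chi(\lambda)=\lambda,\quad\chi'(\lambda)=\lambda^{-2}.$$
Put $M=|\lambda|^{-1}>1$. Take a small closed disc $D$ centred at $\lambda$ on which $|\chi(x)-\lambda|\ge M|x-\lambda|$, and take $R>1+\max_D|\eta/\lambda|$. Let $\varepsilon_n\to0$ be a decreasing sequence bounding $|T_n^1-\chi|$ on $D\times\mathbb D_R$.

Let $n$ be large and let $s:\mathbb D_R\to D$ be holomorphic. By Rouché's theorem, for each $y\in\mathbb D_R$ the equation $T_n^1(x,y)=s(T_n^2(x,y))$ has exactly one solution $x\in D$. This solution satisfies
$$M|x-\lambda|\le\sup|s-\lambda|+\varepsilon_n.$$
So graphs pull back to graphs. Pulling back the line $x=\lambda$ from level $N$ to level $n$ gives a graph within $\varepsilon_n/(M-1)$ of that line. Let $N\to\infty$ along a diagonal subsequence, using Montel's theorem in $(a,y)$. We obtain $s_n\to\lambda$ with $T_n(S_n)\subset S_{n+1}$.

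Since $L_{j+1}$ is $L_j$ precomposed with an affine map tending to $\lambda y$, the $L_j$ are uniformly bounded on $\mathbb D_R$, and $|L_j'|^{1/j}\to1/M$. An orbit starting in $\Psi_n(S_n)$ visits every $\Psi_j(S_j)$ with $j\geq n$. Its second coordinate therefore does not tend to infinity, which proves property 1.

For property 2, write a tangent vector to the disc at the crossing point in the chart $\Psi_n$. Push it forward by $T_n,T_{n+1},\dots$ to get vectors $(\dot x_j,\dot y_j)$ at points $(x_j,y_j)\in S_j$. Put $e_j=\dot x_j-s_j'(y_j)\dot y_j$, so that $e_n\ne0$. Invariance of the graphs gives
$$e_{j+1}=\big(\partial_xT_j^1-s_{j+1}'\,\partial_xT^2_j\big)e_j=(\lambda^{-2}+o(1))\,e_j .$$
Hence $|e_j|^{1/j}\to M^2$.

Suppose the disc lies in $K_a^+$. Cauchy's estimate for the iterates of $F_a$ on the disc shows that $L_j'\dot y_j$ is bounded. Thus $\limsup|\dot y_j|^{1/j}\le M$. We also have
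$$\dot y_{j+1}=(\eta'(\lambda)/\lambda+o(1))\,\dot x_j+o(1)\,\dot y_j,\qquad\eta'(\lambda)\neq0 .$$
So the same bound holds for $\dot x_j$, and hence for $e_j$. This is impossible, since $M<M^2$. ∎

**Lemma 3.** *There is $\bar\epsilon\in(0,\epsilon)$ such that, for $|a|<\bar\epsilon$ and all $n$ in an infinite arithmetic progression, there are holomorphic functions $g_n$ on $\mathbb D_\delta$ with the following properties.*

1. *$g_n$ converges uniformly to a bounded function $g$, independent of $a$, with $g(0)\ne y_*$.*
2. *If $p_n(y)=b_n(y,g_n(y))$, then $y\mapsto\Psi_n(p_n(y),y)$ is unstable.*

*Proof.* The map $\xi$ is a branched double cover from a neighbourhood of $0$ in $\mathbb D_{\delta/2}$ onto a disc about $1$. Fix $k\geq 1$ so that $\phi^k(\mathbb D_{2\delta})$ lies in this disc. It omits $1$, because $\phi$ is injective and fixes $1$. So the equation
$$\phi^k(x)=\xi(\lambda^ky)\tag{6}$$
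has two holomorphic solutions $y=g(x)$ on $\mathbb D_{2\delta}$, with $|\lambda^kg|<\delta/2$. They are simple roots, and they differ at $x=0$. Choose one with $g(0)\ne y_*$.

*Inductive step.* Fix a small $\rho>0$ and let $n$ be large. Suppose that $\Psi_n(p_n(y),y)$ is unstable, for some function $p_n$ with $|p_n-\xi|<\rho$ on $\mathbb D_\delta$. The condition that $\Phi_n^{n+k}(x,y)$ lie on the graph $\{(p_n(y),y)\}$ is a small perturbation of (6). By Rouché's theorem it has a holomorphic solution $y=g_{n+k}(x)$ on $\mathbb D_\delta$, close to $g$.

The curve $\Psi_{n+k}(x,g_{n+k}(x))$ is part of the given curve, so it is unstable. Its image under $F_a^{q_{2(n+k)}}$ is the unstable curve $\Psi_{n+k}(p_{n+k}(y),y)$, where $p_{n+k}(y)=b_{n+k}(y,g_{n+k}(y))$. Since $b_n(x,y)\to\xi(x)$ regardless of $y$, we again have $|p_{n+k}-\xi|<\rho$. For the same reason $p_n\to\xi$ along the progression, and therefore $g_n\to g$.

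*First step.* The Poincaré function $\Pi$ takes the value $0$. Otherwise it would also omit the two points of $f^{-1}(0)$, contrary to Picard's theorem. Its zeros are simple, because $\Pi(\tau)=f^j(\Pi(\tau/\kappa_0^j))$ and the critical point $0$ of $f$ is not periodic. So for some $r>0$ and all small $a$ there is an unstable graph over $\{|y|<r\}$, which equals $\{(f(y),y)\}$ when $a=0$.

Take $a=0$. Fix $n_0$ large enough for the inductive step, and such that $|L_{n_0}(y)|<r$ and $|b_{n_0}(y,0)-\xi(y)|<\rho$ on $\overline{\mathbb D}_\delta$. The points $\Psi_{n_0}B_{n_0}(y,0)$ lie in the image of $F_0$, which is $\{x=f(y)\}$. So in the chart $\Psi_{n_0}$, our unstable graph is $x=b_{n_0}(y,0)$ for $|y|\le\delta$. By the implicit function theorem, there is $\bar\epsilon>0$ such that for $|a|<\bar\epsilon$ it is a graph $x=p_{n_0}(y)$ with $|p_{n_0}-\xi|<\rho$. The lemma follows, with $n=n_0+k,\ n_0+2k,\dots$ ∎

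## 5. Proof of the Theorem

Fix $a_0$ with $0<|a_0|<\bar\epsilon$, and let $a$ range over a small disc about $a_0$. Let $n\to\infty$ along the progression of Lemma 3, and put
$$Q=q_{2n}\ge2^n,\qquad m=n+\Big\lfloor \frac{Q\log|a_0|}{2\log|\lambda|}\Big\rfloor .$$
We compare the parabola of level $n$ with the vertical curve of level $m$.

Write $\Phi_n^m(x,y)=(\varphi(x,y),\ell(y))$, where $\ell$ is affine. For $|t|<\delta$ define
$$E_n(a,t)=p_n(\ell(t))-\varphi(s_m(t),t).$$
This is the horizontal difference between the parabola $\{x=p_n(y)\}$ and the curve $\Phi_n^m(S_m)$.

By Lemma 3, $\Psi_n(p_n(\ell(t)),\ell(t))=\gamma_a(\tau(a,t))$. The left side is injective in $t$, so $(a,t)\mapsto(a,\tau)$ is a change of coordinates. A simple zero of $E_n(a,\cdot)$ is a transverse intersection of the unstable manifold with $\Psi_m(S_m)$. By Lemma 2, the corresponding $\tau$ lies in $J_a^u$. By Lemma 1 and the openness of stability, **it suffices to find generic double zeros of $E_n$ at parameters tending to $a_0$.**

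**The splitting.** Evaluate (5) at $(t,0)$. It says that $\Theta_n^m(t,0)$ has first coordinate $\ell(t)$, and that $b_n(\Theta_n^m(t,0))=\varphi(b_m(t,0),t)$. So if we put
$$\Gamma_n(x,y)=b_n(x,g_n(x))-b_n(x,y),$$
we have the exact identity
$$E_n(a,t)=\Gamma_n\big(\Theta_n^m(t,0)\big)+\big[\varphi(b_m(t,0),t)-\varphi(s_m(t),t)\big].\tag{7}$$

**The first term.** Take Jacobians in $\Psi_nB_n=F_a^Q\Psi_n$ and use (4). On compact subsets of $\mathbb D_{2\delta}\times\mathbb C$ this gives
$$|\partial_yb_n|=|\operatorname{Jac}B_n|=|a|^Qe^{O(n)}.$$
Since $B_n$ is injective, $y\mapsto b_n(x,y)$ is univalent. On a small fixed ball about $(0,y_*)$, the quantity $|g_n(x)-y|$ is bounded above and away from zero, because $g(0)\ne y_*$. On that ball, Koebe's distortion theorem therefore gives
$$\log|\Gamma_n|=Q\log|a|+O(n).$$
The left side is pluriharmonic, so $\log\Gamma_n$ is $O(n)$-Lipschitz in $(x,y)$ on a smaller ball. By §2.3, the points $\Theta_n^m(t,0)$ lie in this smaller ball, within $O(\theta^{m-n})=o(1/n)$ of each other. Put $v_n(a)=\Gamma_n(\Theta_n^m(0,0))$. Then
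$$\Gamma_n\big(\Theta_n^m(t,0)\big)=v_n(a)\,(1+o(1)),\qquad \tfrac1Q\log|v_n(a)|\to\log|a|.\tag{8}$$

**The second term.** Let $\phi_j$ be the first coordinate of $\Phi_j$. Since horizontal lines are preserved,
$$\partial_x\varphi=\prod_{i=0}^{m-n-1}(\partial_x\phi_{m-i})\circ\Phi_{m-i}^m .$$
Put $d_n(a)=\partial_x\varphi(1,0)$. At the point $(1,0)$ all the factors are $\lambda^2+o(1)$. So, by the choice of $m$,
$$\tfrac1Q\log|d_n(a)|\to\log|a_0|.\tag{9}$$

In the quotient $\partial_x\varphi(x,y)/d_n$, the $i$-th factor is $1+O(\theta^i)$ by (3), and it tends to $\phi'(\phi^i(x))/\lambda^2$. By dominated convergence, $\partial_x\varphi(x,y)/d_n\to u'(x)$ on compact sets, where
$$u=\lim_{i\to\infty}\lambda^{-2i}(\phi^i-1)$$
is the Koenigs function of $\phi$. It is univalent on $X$, being a nonconstant limit of univalent maps.

Now integrate in $x$ from $s_m(t)$ to $b_m(t,0)$. These endpoints tend to $\lambda$ and $\xi(t)$, so the bracket in (7) equals
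$$d_n(a)\,(U(t)+o(1)),\qquad\text{where }\ U(t)=u(\xi(t))-u(\lambda).\tag{10}$$
Here $U(0)=u(1)-u(\lambda)\neq0$, $U'(0)=0$ and $U''(0)\ne0$.

**Conclusion.** Put $w_n=-v_n/d_n$, and choose the branch of $\log w_n$ with $|\operatorname{Im}\log w_n(a_0)|\le\pi$. By (8) and (9),
$$\tfrac1Q\log w_n(a)\to\log(a/a_0)$$
uniformly near $a_0$. The limit is univalent near $a_0$ and vanishes there. So for large $n$ we may use $\sigma=\log w_n(a)$ as the parameter. Any compact set of values of $\sigma$ is eventually attained, at parameters $a$ that tend uniformly to $a_0$.

In the coordinates $(\sigma,t)$, formulas (7), (8) and (10) give
$$E_n/d_n\longrightarrow U(t)-e^{\sigma}$$
locally uniformly on $\mathbb C\times\mathbb D_\delta$. The limit has a generic double zero at $(\log U(0),0)$. Such a point is a nondegenerate solution of the system $E=E_t=0$, so it persists under small holomorphic perturbations.

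Hence, for all large $n$, the function $E_n$ has a generic double zero at a parameter that tends to $a_0$. Therefore $a_0$ is not weakly $J^*$-stable. ∎
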